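\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{qu}[thm]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\hy}{\mathbb H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\ep}{\epsilon}
\newcommand{\Ga}{\Gamma}
\newcommand{\Lam}{\Lambda}
\newcommand{\wh}{\widehat}
\newcommand{\TO}{\mathrm{Top}/O}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}
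\DeclareMathOperator{\Wh}{Wh}

\begin{document}

\title{Prescribing the symmetries of exotic negatively curved manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $n\ge5$ and every pair of finite groups $H\le G$, we construct a closed hyperbolic $n$-manifold $M$ with isometry group $G$ and an exotic smoothing $N$ whose diffeomorphisms induce exactly the subgroup $H$. The group $H$ acts on $N$, and for $n\ge6$ it is the isometry group of a metric with curvature arbitrarily close to $-1$. This determines the possible values of the symmetry constant of Bustamante--Tshishiku in every dimension $n\ge5$. More generally, among hyperbolic manifolds whose isometry group acts freely, we characterize the collections of subgroups that can be realized on an exotic smoothing. The proofs use smoothing theory, virtual domination of $3$-manifolds, and a geometric method for controlling the isometry group of a finite cover.
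\end{abstract}

\section{Introduction}

Let $M=\hy^n/\pi$ be a closed hyperbolic manifold of dimension $n\ge5$. A \emph{smoothing} of $M$ is a smooth manifold $N$ together with a homeomorphism $h:N\to M$. It is \emph{exotic} if $N$ is not diffeomorphic to $M$. The action on the fundamental group and Mostow rigidity give a homomorphism
\[\Psi_N:\Diff(N)\to\Out(\pi)\simeq\Isom(M).\]
We say that $F\le\Isom(M)$ is \emph{realized} on $N$ if $\Psi_N$ has a section over $F$, and we write $\cR(N)$ for the set of realized subgroups. By a theorem of Borel \cite{Bor}, $\Psi_N$ is injective on the isometry group of any Riemannian metric $\rho$ on $N$. Hence the \emph{symmetry constant} of Bustamante--Tshishiku \cite{BT1} is
\[s(N):=\sup_\rho\frac{|\Isom(N,\rho)|}{|\Isom(M)|}=\max_{F\in\cR(N)}\frac1{[\Isom(M):F]}.\]
Our first result says that every value allowed by this formula occurs. A metric is \emph{$\ep$-pinched} if its sectional curvatures lie in $(-1-\ep,-1+\ep)$.

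\begin{mainthm}[prescribed symmetry]\label{thm:A}
Fix $n\ge5$, a finite group $G$, and $\ep>0$. There is a closed hyperbolic $n$-manifold $M$ with $\Isom(M)\simeq G$ such that, for every subgroup $H\le G$, some exotic smoothing $N$ of $M$ has the following properties.
\begin{enumerate}
\item[(a)] $\im\Psi_N=H$, and $H$ is realized on $N$. In particular $s(N)=1/[G:H]$.
\item[(b)] If $n\ge6$, then $N$ has an $\ep$-pinched metric $\rho$ with $\Isom(N,\rho)\simeq H$.
\end{enumerate}
\end{mainthm}

So in each dimension $n\ge5$ the symmetry constants of exotic smoothings are exactly $1,\frac12,\frac13,\dots$. There is no hypothesis on the group $\Theta_n$ of homotopy spheres, which vanishes for $n=5,6,12$, for example. The two extreme cases of Theorem \ref{thm:A} compare with earlier work as follows.

\begin{itemize}
\item {\it Maximal symmetry $(H=G)$.} Examples with $s(N)=1$ and $\Isom(M)$ large are given in \cite[Thm.\ A]{BT1} when $\Theta_n\ne0$. Under a further condition on $n$, they carry invariant negatively curved metrics \cite[Thm.\ C]{BT1}. In these examples the group is chosen to suit $\Theta_n$.
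\item {\it Minimal symmetry $(H=1)$.} Farrell--Jones \cite{FJ90} found the first examples with $s(N)\le\frac12$, and \cite[Thm.\ B]{BT1} shows that $s(N)$ can be arbitrarily small when $\Theta_{n-1}\ne0$. Later, Bustamante--Tshishiku \cite[Thm.\ C]{BT2} showed that in infinitely many dimensions there are connected sums $N=M\#\Sigma$ with $\cR(N)=\{1\}$ and $\Isom(M)$ arbitrarily large. For those, $\im\Psi_N$ has index at most $2$. Theorem \ref{thm:A} gives $\cR(N)=\{1\}$, and even $\Psi_N$ trivial, for every $n\ge5$ and every $G$, with negative curvature when $n\ge6$.
\end{itemize}

Theorem \ref{thm:A} leaves open the finer question of which pairs $(\im\Psi_N,\cR(N))$ occur. We answer it completely for free actions. The homotopy groups of $\TO$ are finite: $\pi_3=\Z/2$, $\pi_k=\Theta_k$ for $k\ge5$, and the others vanish \cite{KS,KM}. For a prime $p$, let $k(p)$ be the least $k$ such that $p$ divides $|\pi_k(\TO)|$, and let $T_p$ be the $p$-primary part of $\pi_{k(p)}(\TO)$. For instance $k(2)=3$, $k(7)=7$, and $k(3)=10$.

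Let $K$ be a subgroup of a finite group $G$, and let $\cF$ be a nonempty set of subgroups of $K$. We call $(K,\cF)$ \emph{$n$-admissible} if the following hold.
\begin{enumerate}
\item[(1)] $\cF$ is closed under taking subgroups and under conjugation by $K$.
\item[(2)] A subgroup of $K$ belongs to $\cF$ whenever all of its Sylow subgroups do.
\item[(3)] If $k(p)\ge n$ and some $p$-subgroup of $K$ is not in $\cF$, then $k(p)=n$, and there is $j\ge0$ with $p^jT_p\ne0$ such that a $p$-subgroup $P\le K$ is in $\cF$ if and only if $|P|\le p^j$.
\end{enumerate}

\begin{mainthm}[restrictions]\label{thm:B}
Let $M$ be a closed hyperbolic manifold of dimension $n\ge5$ on which $\Isom(M)$ acts freely. For every smoothing $N$, the pair $(\im\Psi_N,\cR(N))$ is $n$-admissible.
\end{mainthm}

\begin{mainthm}[there are no other restrictions]\label{thm:C}
Fix $n\ge5$, a finite group $G$, and $\ep>0$. Every closed arithmetic hyperbolic $n$-manifold of simplest type has a finite cover $M$, with $\Isom(M)\simeq G$ acting freely, for which the following holds. For every $n$-admissible pair $(K,\cF)$ in $G$ there is an exotic smoothing $N$ of $M$ with
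\[\im\Psi_N=K\qquad\text{and}\qquad\cR(N)=\cF.\]
If $n\ge6$, then each $F\in\cF$ is realized by isometries of an $\ep$-pinched metric on $N$.
\end{mainthm}

Closed manifolds of simplest type exist in every dimension. Thus Theorem \ref{thm:A} follows from Theorem \ref{thm:C} by taking $K=H$ and letting $\cF$ consist of all subgroups of $H$. In (b), the group $\Isom(N,\rho)$ contains a lift of $H$ and injects into $\im\Psi_N=H$, so it is isomorphic to $H$.

{\it Remark.} Here are two other consequences. First, a group $G$ is the freely acting isometry group of some $M^n$ that has a smoothing with $\Psi_N$ surjective and $\cR(N)=\{1\}$ if and only if $k(p)\le n$ for every prime $p$ dividing $|G|$. Second, for every nontrivial $2$-group $G$ and every $n\ge5$, there are examples where $\Psi_N$ is onto $G$ and splits over every proper subgroup, but not over $G$.

\subsection{Techniques}

Smoothings of $M$ are classified by the group $[M,\TO]$. If $N$ has class $\xi$, then $\im\Psi_N$ is the stabilizer of $\xi$, and a freely acting subgroup $F$ is realized exactly when $\xi$ is pulled back from $M/F$. This translation comes from \cite{FJ90,BT1,BT2}. Together with the transfer, it gives Theorem \ref{thm:B}.

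\medskip
{\bf Prescribing the class.} The earlier examples modify $M$ near a point or a closed geodesic, so they need $\Theta_n$ or $\Theta_{n-1}$ to be nonzero. We work instead in degree $k(p)$ for each prime $p$. For $p=2$ this is degree $3$, which is available in every dimension. We encode $(K,\cF)$ in a finite $G$-module, and we realize this module in the second cohomology of a $3$-manifold. The virtual domination theorem of Liu--Sun \cite{LS} moves it to a totally geodesic $3$-manifold. The virtual retractions of Bergeron--Haglund--Wise \cite{BHW} then carry it up a flag of totally geodesic submanifolds to $M$. Retractions have been used to transport homology before, for example in \cite{BHW,BeV,Sun}.

\medskip
{\bf Negative curvature.} The classes obtained in this way are supported near a single totally geodesic hypersurface $W$, and $W$ is fixed before $M$ is chosen. So we can give $W$ a very wide collar and apply the regluing construction of Ontaneda \cite{Ont} and Farrell--Jones--Ontaneda \cite{FJO}.

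\medskip
{\bf Prescribing the isometry group.} Every finite group is the isometry group of a closed hyperbolic $n$-manifold by Belolipetsky--Lubotzky \cite{BL}, and of an arithmetic one by Belolipetsky--Cheetham-West \cite{BC}. We need a relative version, in which $W$ and a $G$-cover of $W$ are given in advance (Theorem \ref{thm:rigid}). In place of subgroup counting, we cut $M$ along a canonical system of hypersurfaces and arrange that the dual graph has just one loop edge. The use of a graph of pieces is in the spirit of \cite{GL}.

\medskip
Our results have three limitations. They say nothing about dimension $4$. In dimension $5$ they do not give negative curvature, because the regluing needs the $s$-cobordism theorem for cobordisms of $W$. Finally, Theorem \ref{thm:B} assumes that the action is free.

\begin{qu}
Does some exotic smoothing of a closed hyperbolic $5$-manifold admit negative curvature? Does condition (2) hold for $\cR(N)$ when $\Isom(M)$ does not act freely?
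\end{qu}

{\it Section outline.} Theorem \ref{thm:B} is proved in \S\ref{sec:restrictions}. The pinched metrics are built in \S\ref{sec:metric}, and the isometry group is controlled in \S\ref{sec:rigid}. These are combined in \S\ref{sec:examples} to prove Theorem \ref{thm:C}.

\section{Restrictions on the symmetries of $N$}\label{sec:restrictions}

\subsection{The image and the sections of $\Psi_N$}

We use the following standard results.

\medskip
{\bf Smoothing theory.} Let $X$ be a closed smooth manifold of dimension at least $5$. Two smoothings of $X$ are \emph{concordant} if they are the two ends of a smoothing of $X\times[0,1]$. Concordance classes are in bijection with $[X,\TO]$, and the identity of $X$ corresponds to the constant map \cite[Essay IV, Thm.\ 10.1]{KS}. The bijection commutes with pullback along diffeomorphisms and finite coverings. If $(N_0,h_0)$ and $(N_1,h_1)$ are concordant, then there is a diffeomorphism $f:N_0\to N_1$ with $h_1f$ isotopic to $h_0$ \cite[Essay I, Thm.\ 4.1]{KS}.

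The space $\TO$ is an infinite loop space \cite{BoV}. Let $E^*$ be the associated connective cohomology theory, so $E^0(X)=[X,\TO]$. For a finite complex $X$ the group $E^j(X)$ is finite, and we write $E^j(X)_p$ for its $p$-primary part. The first $p$-primary Postnikov section gives a map of cohomology theories
\begin{equation}\label{eq:e}
e:E^j(X)_p\to H^{j+k(p)}(X;T_p),\quad\text{which is an isomorphism if }\dim X\le j+k(p).
\end{equation}

{\bf Topological rigidity.} Let $X$ be closed hyperbolic of dimension at least $5$, and let $j\ge0$. Farrell--Jones \cite{FJ89b} proved that a homotopy equivalence from a compact manifold to $X\times D^j$ that is a homeomorphism on the boundary is homotopic rel boundary to a homeomorphism. Taking $j=1$, we see that homotopic homeomorphisms $N\to X$ define concordant smoothings. Also, $\Wh(\pi_1X)=0$ \cite{FJ86}.

\medskip
If $F$ acts freely on $M$, we say that $\xi\in E^0(M)$ \emph{descends} to $M/F$ if it is the pullback of a class in $E^0(M/F)$. The next lemma collects arguments from \cite{FJ90,BT1,BT2}.

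\begin{lem}\label{lem:dictionary}
Let $(N,h)$ be a smoothing of $M$ with class $\xi\in E^0(M)$.
\begin{enumerate}
\item[(a)] If $\xi\ne0$, then $N$ is exotic.
\item[(b)] $\im\Psi_N$ is the stabilizer of $\xi$ in $\Isom(M)$.
\item[(c)] Suppose $F\le\Isom(M)$ acts freely. Then $F\in\cR(N)$ if and only if $\xi$ descends to $M/F$. If $\xi$ is the pullback of the class of a smoothing $\overline N$ of $M/F$, then there is a smooth regular covering $N\to\overline N$ whose deck group realizes $F$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Suppose $f:N\to M$ is a diffeomorphism. By Mostow rigidity, $h$ is homotopic to $gf$ for some isometry $g$. So $\xi=[N,gf]=0$.

(b) An isometry $g$ sends $\xi$ to $[N,gh]$. If $\Psi_N(f)=g$, then $gh$ is homotopic to $hf$, so $[N,gh]=[N,hf]=\xi$. Conversely, if $[N,gh]=\xi$, then there is $f\in\Diff(N)$ with $hf$ isotopic to $gh$, so $\Psi_N(f)=g$.

(c) Suppose the pullback $(N',h')$ of $\overline N$ has class $\xi$. Choose a diffeomorphism $f:N\to N'$ with $h'f$ isotopic to $h$. Conjugating the deck group of $N'\to\overline N$ by $f$ realizes $F$ on $N$.

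Conversely, suppose $F$ is realized. Let $\pi'$ be the group of all lifts of the resulting diffeomorphisms to the universal cover of $N$. Since $\pi$ is centerless, conjugation identifies $\pi'$ with the preimage of $F$ in $\Aut(\pi)$. The same is true of $\pi_1(M/F)$, so there is an isomorphism $\pi'\simeq\pi_1(M/F)$ that is the identity on $\pi$. In particular $\pi'$ is torsion-free. It acts properly, so it acts freely, and $N/F$ is a closed aspherical smooth manifold. By rigidity, the isomorphism is induced by a homeomorphism $N/F\to M/F$. This homeomorphism has a lift $N\to M$ that is homotopic to $h$. Therefore $\xi$ descends.
\end{proof}

\subsection{Sylow subgroups}

\begin{lem}\label{lem:transfer}
Let $F$ act freely on $M$, let $P\le F$, and let $\xi\in E^0(M)$ be $F$-invariant. If $\xi$ descends to $M/P$, then $[F:P]\,\xi$ descends to $M/F$.
\end{lem}

\begin{proof}
Let $\zeta\in E^0(M/P)$ pull back to $\xi$, and let $\tau\zeta\in E^0(M/F)$ be its transfer \cite[Ch.\ 4]{Ada}. The transfer commutes with pullback of coverings, and $M/P\to M/F$ pulls back to a trivial covering of $M$. So $\tau\zeta$ pulls back to $\sum_{Pg}g^*\xi=[F:P]\,\xi$, where the sum is over the cosets of $P$ in $F$.
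\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $\xi$ be the class of $N$ and let $K=\im\Psi_N$, the stabilizer of $\xi$. Condition (1) follows by restricting and conjugating actions.

For (2), suppose that every Sylow subgroup $P$ of $F\le K$ is realized. By Lemmas \ref{lem:dictionary} and \ref{lem:transfer}, each $[F:P]\,\xi$ descends to $M/F$. These indices have greatest common divisor $1$, so $\xi$ descends and $F$ is realized.

For (3), assume $k(p)\ge n$ and let $P\le K$ be a $p$-subgroup. Write $\xi=\xi_p+\xi'$, where $\xi_p$ is $p$-primary and $\xi'$ has order prime to $p$. By Lemma \ref{lem:transfer}, $|P|\,\xi'$ descends to $M/P$, and hence so does $\xi'$. Thus $P$ is realized if and only if $\xi_p$ descends to $M/P$. If $\xi_p=0$, then every such $P$ is realized.

Suppose $\xi_p\ne0$. By (\ref{eq:e}), $k(p)=n$ and $E^0(M)_p=H^n(M;T_p)$. Since $k(2)=3$, the prime $p$ is odd. It follows that $M$ is orientable and that $P$ preserves orientation. The pullback $H^n(M/P;T_p)\to H^n(M;T_p)$ is then multiplication by $|P|$ on $T_p$. So $P$ is realized if and only if $|P|\le p^j$, where $j$ is the largest integer with $\xi_p\in p^jT_p$.
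\end{proof}

\section{Pinched metrics by regluing a hypersurface}\label{sec:metric}

Let $W$ be a closed co-oriented hypersurface in a closed manifold $X$. Collapsing the complement of a collar gives a map $X\to(W\times[0,1])/(W\times\{0,1\})$. For any cohomology theory $h^*$, it induces a homomorphism
\[\delta:h^j(W)\to h^{j+1}(X).\]
When $X$ is hyperbolic and $W$ is totally geodesic, we say that $W$ has a \emph{collar of width $R$} if the normal exponential map embeds $W\times[-R,R]$. If $g$ is the metric of $W$, the metric on this collar is $\cosh^2(t)\,g+dt^2$.

The following proposition is the construction of \cite{Ont,FJO}, which builds on \cite{FJ89a}. We include a proof of the form that we need.

\begin{prop}\label{prop:metric}
Let $W$ be a closed hyperbolic manifold of dimension at least $5$, and let $\ep>0$. There is $R>0$ with the following property. If $W$ is a co-oriented totally geodesic hypersurface with a collar of width $R$ in a closed hyperbolic manifold $X$, then every class in $\delta E^{-1}(W)\subset E^0(X)$ is represented by a smoothing with an $\ep$-pinched metric.
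\end{prop}

\begin{proof}
The group $E^{-1}(W)$ is finite, so it is enough to treat one class $\eta$ and all large $R$. By the relative form of the classification of smoothings \cite[Essay IV]{KS}, $\eta$ is represented by a smooth structure $C$ on $W\times[0,1]$ that is standard near the boundary. Inserting $C$ in a collar of $W$ gives a smoothing of $X$ with class $\delta\eta$.

Now $C$ is a smooth $h$-cobordism of dimension at least $6$, and $\Wh(\pi_1W)=0$. By the $s$-cobordism theorem and uniqueness of collars, there is a diffeomorphism $W\times[0,1]\to C$ that is the identity near $W\times\{0\}$ and has the form $\phi\times\id$ near $W\times\{1\}$, for some $\phi\in\Diff(W)$. Choose a smooth path of metrics $g_u$ on $W$, for $u\in[0,1]$, that equals $g$ near $u=0$ and $\phi^*g$ near $u=1$. None of these choices depends on $X$ or $R$.

Insert $C$ in place of $W\times[R/3,2R/3]$. Using the diffeomorphism above, give it the metric
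\[\cosh^2(t)\,g_{u(t)}+dt^2,\qquad u(t)=3t/R-1.\]
This joins smoothly to the hyperbolic metric at both ends.

To estimate the curvature, cover $W$ by finitely many compact coordinate patches. At a point $(x_0,t_0)$, use the coordinates $y=\cosh(t_0)(x-x_0)$ and $s=t-t_0$. The metric becomes
\[\frac{\cosh^2(t_0+s)}{\cosh^2(t_0)}\sum_{i,j}(g_{u(t_0+s)})_{ij}\Big(x_0+\frac y{\cosh t_0}\Big)\,dy_i\,dy_j+ds^2.\]
We have $t_0\ge R/3$ and $u'=3/R$. So as $R\to\infty$, the $2$-jet of this metric at the origin is uniformly close to that of $e^{2s}\sum c_{ij}\,dy_i\,dy_j+ds^2$, where $c_{ij}=(g_{u(t_0)})_{ij}(x_0)$. The latter metric has constant curvature $-1$, and $(c_{ij})$ ranges over a compact set of positive definite matrices. Hence the sectional curvatures tend uniformly to $-1$.
\end{proof}

\section{Prescribing a hypersurface and an isometry group}\label{sec:rigid}

A lattice in $\Isom(\hy^n)$ is \emph{arithmetic of simplest type} if it is commensurable with the group of integral isometries of a quadratic form over a totally real number field, where the form has signature $(n,1)$ at one real place and is definite at the others. We view $\Isom(\hy^n)$ as a subgroup of $O(n,1)$ and consider lattices $\Ga$ satisfying the following condition.
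\begin{enumerate}
\item[$(*)$] $\Ga$ is cocompact, torsion-free, and of simplest type, and no element of $\Ga$ has eigenvalue $-1$.
\end{enumerate}
Every cocompact lattice of simplest type has a finite-index subgroup satisfying $(*)$. Indeed, intersect it with a principal congruence subgroup for a prime of large residue characteristic, so that $\det(1+\gamma)\equiv2^{n+1}\not\equiv0$. Under $(*)$, the group $\Ga$ preserves orientation, and any element that preserves a hyperplane preserves its two sides.

\begin{thm}[Bergeron--Haglund--Wise {\cite{BHW}}]\label{thm:BHW}
Let $\Ga$ be a cocompact arithmetic lattice of simplest type, and let $Q\le\Ga$ be geometrically finite. Then some finite-index subgroup of $\Ga$ contains $Q$ and retracts onto $Q$.
\end{thm}

Since $\Ga$ is residually finite, it follows that $Q$ is separable. So if $\Ga$ satisfies $(*)$, any compact subset of $\hy^n/Q$ embeds in $\hy^n/\Ga'$ for some finite-index subgroup $\Ga'\le\Ga$ containing $Q$ \cite[Lem.\ 1.4]{Sco}. Intersecting these two finite-index subgroups and using asphericity, we get the following.

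\begin{lem}\label{lem:retract}
Let $\Ga$ satisfy $(*)$, and let $\Lam\le\Ga$ preserve a hyperplane $\Pi$ and act cocompactly on it. Then $\Pi/\Lam$ embeds as a retract in a finite cover of $\hy^n/\Ga$.\qed
\end{lem}

The goal of this section is to strengthen the lemma as follows.

\begin{thm}\label{thm:rigid}
Let $n\ge3$, let $\Ga,\Lam,\Pi$ be as in Lemma \ref{lem:retract}, and set $W=\Pi/\Lam$. Fix $R>0$ and a connected regular cover $\wh W\to W$ with finite deck group $G$. Then there is a finite cover $Y$ of $\hy^n/\Ga$ such that
\begin{enumerate}
\item[(a)] $W$ embeds in $Y$ with a collar of width $R$,
\item[(b)] there is a retraction $r:Y\to W$, and
\item[(c)] the $G$-cover $M=r^*\wh W$ of $Y$ has $\Isom(M)=G$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{lem:retract}, we may assume that $W$ is embedded in $\hy^n/\Ga$ as a retract. Every cover in which $W$ lifts homeomorphically inherits a retraction, and therefore a connected $G$-cover. In that $G$-cover, the preimage of the lift of $W$ is $\wh W$.

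Fix a positive side of $\Pi$. An \emph{orthogeodesic} of a hypersurface is a nonconstant geodesic segment that meets it orthogonally at both ends. We will force every isometry of $M$ to preserve $\wh W$, and then use the feet of short orthogeodesics to identify that isometry.

\medskip
{\bf Part 1: marking $W$.} Let $\pr$ be the orthogonal projection to $\Pi$, extended to $\partial\hy^n\setminus\partial\Pi$. Let $\Delta\subset\Pi$ be a compact convex fundamental polyhedron for $\Lam$. The group $\Isom(\wh W)$ is finite. So we can choose small open balls $B_+,B_-$ in the interior of $\Delta$ whose images $U_+,U_-\subset\wh W$ satisfy
\begin{equation}\label{eq:generic}
\sigma U_+\cap U_-=\emptyset\ \text{ for all }\sigma\in\Isom(\wh W),\qquad\sigma U_+\cap U_+=\emptyset\ \text{ for all }\sigma\ne1.
\end{equation}

The pairs of fixed points of loxodromic elements of $\Ga$ are dense in $\partial\hy^n\times\partial\hy^n$. Choose $\tau\in\Ga$ whose attracting point lies on the positive side of $\Pi$ and projects into $B_+$, and whose repelling point lies on the negative side and projects into $B_-$. After replacing $\tau$ by a high power, there are closed half-spaces $D_+,D_-$ such that:
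\begin{itemize}
\item $\tau$ maps the closure of $\hy^n\setminus D_-$ onto $D_+$;
\item $D_\pm$ lies on the $\pm$ side of $\Pi$, at distance greater than $2R$ from $\Pi$;
\item $\pr(D_\pm)\subset B_\pm$.
\end{itemize}
The $\Lam$-translates of $D_+\cup D_-$ are pairwise disjoint. By Klein's combination theorem, $Q=\langle\Lam,\tau\rangle$ is the free product $\Lam*\langle\tau\rangle$, and $\pr^{-1}(\Delta)\setminus\operatorname{int}(D_+\cup D_-)$ is a fundamental polyhedron for $Q$. It has finitely many sides, so $Q$ is geometrically finite. By ping-pong, $q\Pi\subset\Lam D_+\cup\Lam D_-$ for all $q\in Q\setminus\Lam$.

An orthogeodesic of $W$ in $\hy^n/Q$ lifts to the common perpendicular from $\Pi$ to some such $q\Pi$. It therefore has the following property.
\begin{enumerate}
\item[$(\dagger)$] Its length exceeds $2R$. It starts in the image of $B_+$ if it leaves $W$ on the positive side, and in the image of $B_-$ if it leaves on the negative side.
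\end{enumerate}
The manifold $\hy^n/Q$ stays connected when it is cut along $W$, because $\tau$ pairs faces on opposite sides of $\Pi$. Let $\alpha$ be a shortest path in the cut manifold from the positive copy of $W$ to the negative copy. It is an orthogeodesic whose interior misses $W$. Let $L>2R$ be its length.

Let $d$ be the diameter of $\wh W$, and let $C\subset\hy^n/Q$ be the closed $(L+2d+1)$-neighborhood of $W\cup\alpha$. Choose a finite-index subgroup $\Ga_1\le\Ga$ containing $Q$ such that $C$ embeds in $Y_1=\hy^n/\Ga_1$. An orthogeodesic of $W$ in $Y_1$ of length at most $L$ lifts to an orthogeodesic of $W$ in $C$, so it satisfies $(\dagger)$. In particular, $W$ has a collar of width $R$ in $Y_1$. Let $M_1=\hy^n/\wh\Ga_1$ be the $G$-cover of $Y_1$.

\medskip
{\bf Part 2: a canonical system of walls.} For a torsion-free cocompact lattice $\Ga'$, let $\cH(\Ga')$ be the set of hyperplanes $\Pi'$ such that $\Pi'/\Stab_{\Ga'}(\Pi')$ has diameter at most $d$. This set is invariant under the normalizer of $\Ga'$. If $y\in\Pi'\in\cH(\Ga')$, then $\Stab_{\Ga'}(\Pi')$ is generated by elements that move $y$ a distance at most $2d+1$. The stabilizer determines $\Pi'$, since its limit set is $\partial\Pi'$. Hence $\cH(\Ga')$ is locally finite.

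Call a member of $\cH(\Ga')$ \emph{isolated} if it meets no other member, and call its image in $\hy^n/\Ga'$ a \emph{wall}. The walls are finitely many disjoint closed embedded hypersurfaces, and they are permuted by $\Isom(\hy^n/\Ga')$.

In particular, $G$ permutes the walls of $M_1$. Their images in $Y_1$ are disjoint closed embedded hypersurfaces $W_0,\dots,W_m$, which are two-sided by $(*)$.

\medskip
{\it Claim.} $W$ is one of the $W_i$, and the interior of $\alpha$ misses all of them.

\medskip
By the choice of $d$, we have $\Pi\in\cH(\wh\Ga_1)$. Suppose that $\Pi'\in\cH(\wh\Ga_1)$ contains a point $y$ whose image in $\hy^n/Q$ lies in $W\cup\alpha$. Let $\gamma\in\Ga_1$ move $y$ at most $2d+1$. The images of $y$ and $\gamma y$ in $\hy^n/Q$ both lie in $C$, and they agree in $Y_1$. So they are equal, and $\gamma\in Q$. Thus $\Stab_{\wh\Ga_1}(\Pi')\le Q$.

This stabilizer is the fundamental group of a closed hyperbolic manifold of dimension at least $2$, so it is one-ended. By the Kurosh subgroup theorem it is conjugate in $Q$ into $\Lam$. Comparing limit sets, $\Pi'=q\Pi$ for some $q\in Q$. The hyperplanes $q\Pi$ are pairwise disjoint or equal, and they miss the preimage of the interior of $\alpha$. Since $\cH(\wh\Ga_1)$ is $\Ga_1$-invariant, both assertions of the claim follow.

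\medskip
{\bf Part 3: singling out $\wh W$.} Number the hypersurfaces so that $W_0=W$, and co-orient them. Cut $Y_1$ along all the $W_i$ and take three copies of the result, called sheets $1,2,3$. Reglue so that crossing $W_0$ in the positive direction permutes the sheets by $(1\,2)$, and crossing any other $W_i$ in the positive direction permutes them by $(1\,2\,3)$. This gives a $3$-fold cover of $Y_1$, possibly disconnected.

Exactly one component of the preimage of $\bigcup W_i$ has the same sheet on both sides, namely the lift of $W_0$ with sheet $3$ on both sides. Identify this lift with $W$, and let $Y$ be the component of the cover that contains it. Then (a) and (b) hold. Let $M=\hy^n/\pi$ be the $G$-cover of $Y$, so that $\pi=\pi_1(Y)\cap\wh\Ga_1$.

We check that $\cH(\pi)=\cH(\wh\Ga_1)$. The inclusion $\subset$ holds because $\pi\le\wh\Ga_1$. Conversely, let $\Pi'\in\cH(\wh\Ga_1)$. Either $\Pi'$ is isolated or it misses every isolated member. In both cases the map $\Pi'/\Stab_{\wh\Ga_1}(\Pi')\to Y_1$ can be homotoped off $\bigcup W_i$; in the first case we use two-sidedness. So $\Stab_{\wh\Ga_1}(\Pi')$ acts trivially on the sheets and lies in $\pi$. Hence $\Pi'\in\cH(\pi)$.

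It follows that the walls of $M$ are exactly the components of the preimage of $\bigcup W_i$. Call a wall a \emph{loop} if its two sides lie in the same component of the complement of the walls. Each such component lies over a single sheet, so the only possible loop is $\wh W$. By the claim, $\alpha$ lifts to sheet $3$, and then to an arc $\wh\alpha\subset M$ that joins the two sides of $\wh W$ and meets no wall in its interior. Thus $\wh W$ is the unique loop, and every isometry of $M$ preserves it.

\medskip
{\bf Part 4: conclusion.} Let $x$ be the initial point of $\wh\alpha$. By $(\dagger)$, after translating $\wh\alpha$ by an element of $G$ we may assume $x\in U_+$. Let $\sigma\in\Isom(M)$. Then $\sigma\wh\alpha$ is an orthogeodesic of $\wh W$ of length $L$, so its image in $Y_1$ satisfies $(\dagger)$.

If $\sigma$ exchanged the sides of $\wh W$, we would have $\sigma x\in gU_-$ for some $g\in G$, contrary to (\ref{eq:generic}). So $\sigma$ preserves the sides, and $\sigma x\in gU_+$ for some $g\in G$. By (\ref{eq:generic}), $g^{-1}\sigma$ is the identity on $\wh W$. It also preserves the sides of $\wh W$, so $\sigma=g$. This proves (c).
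\end{proof}

\section{Smoothings with prescribed symmetry}\label{sec:examples}

The proof of Theorem \ref{thm:C} has four steps. For $F\le G$, write $\nu_F=\sum_{g\in F}g\in\Z G$.

\subsection{A module that records $(K,\cF)$ (Step 1)}

The following is a variant of a standard construction in the theory of relative projectivity.

\begin{lem}\label{lem:module}
Let $p$ be a prime, and let $(K,\cF)$ satisfy condition $(1)$. There is a finite $\F_pG$-module $A(p,K,\cF)$ with a nonzero element $a$ such that
\begin{enumerate}
\item[(a)] the stabilizer of $a$ in $G$ is $K$,
\item[(b)] $a\in\nu_FA(p,K,\cF)$ for every $F\in\cF$, and
\item[(c)] $a\notin\nu_PA(p,K,\cF)$ for every $p$-subgroup $P\le K$ that is not in $\cF$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $B=\bigoplus_{F\in\cF}\F_p[G/F]$ and $B'=\bigoplus_{F\in\cF}\F_pG$. Define $\mu:B\to\F_p[G/K]$ by $gF\mapsto gK$. Define $\iota:B\to B'$ by sending $gF$ to $g\nu_F$ in the summand indexed by $F$. Note that $\iota$ is injective. Set
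\[A(p,K,\cF)=\big(\F_p[G/K]\oplus B'\big)\big/\{(\mu\beta,-\iota\beta):\beta\in B\},\]
and let $a$ be the class of $(1K,0)$.

Since $\iota$ is injective, $\F_p[G/K]$ embeds in this quotient. This gives $a\ne0$ and (a). The relation with $\beta=1F$ gives (b).

For (c), suppose that $a$ is $\nu_P$ times the class of $(u,v)$. Then there is $\beta\in B$ with
\[1K-\nu_Pu=\mu\beta\qquad\text{and}\qquad\nu_Pv=\iota\beta.\]
The second equation shows that $\beta$ is $P$-invariant. Compare the coefficients of the coset $1K$ in the first. The group $P$ fixes this coset, and $P\ne1$ because $1\in\cF$. So the coefficient in $\nu_Pu$ is a multiple of $|P|$, which is zero in $\F_p$. We obtain
\[1=\sum_{F\in\cF}\ \sum_{x\in K/F}\beta_x,\]
where $\beta_x$ is the coefficient of $x$ in $\beta$. By (1), $P$ has no fixed point on any $K/F$. So each $P$-orbit has size divisible by $p$, and the right side vanishes. This is a contradiction.
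\end{proof}

\subsection{Realizing the module by a $3$-manifold (Step 2)}

\begin{lem}\label{lem:3mfd}
Let $A$ be a finite $\Z G$-module. There is a compact orientable $3$-manifold $V$ with nonempty boundary and a connected regular $G$-cover $\wh V\to V$ such that $H^2(\wh V;\Z)\simeq A$ as $G$-modules. For any abelian group $T$ and any $F\le G$, the image of
\[H^2(\wh V/F;T)\to H^2(\wh V;T)=A\otimes T\]
is $\nu_F(A\otimes T)$.
\end{lem}

\begin{proof}
Choose a presentation of $A$ with generators $x_1,\dots,x_b$ and relations $w_1,\dots,w_c$. Write each relation as a sum of terms $\pm gx_i$ with $g\in G$, allowing repetitions. Let $S_i$ be an oriented sphere with one hole for each term that involves $x_i$. Let $J_\ell$ be an oriented solid torus with an oriented core. In $\partial J_\ell$ choose disjoint longitudinal annuli, one for each term of $w_\ell$.

Take the disjoint union of the manifolds $G\times S_i\times[0,1]$ and $G\times J_\ell$. For each term $\pm gx_i$ of $w_\ell$ and each $g'\in G$, glue the corresponding annulus of $\{g'g\}\times\partial S_i\times[0,1]$ to the corresponding annulus of $\{g'\}\times\partial J_\ell$. Use a gluing map that is independent of $g'$ and sends the boundary circle of $S_i$ to $\pm$ the core. By flipping $[0,1]$ if necessary, we can make each gluing compatible with the orientations. The group $G$ acts freely on the result by left multiplication. Attach free orbits of oriented $1$-handles to get a connected manifold $\wh V$, and set $V=\wh V/G$.

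Let $J\subset\wh V$ be the union of the solid tori. The exact sequence of the pair contains
\[H^1(J)=(\Z G)^c\longrightarrow H^2(\wh V,J)=(\Z G)^b\longrightarrow H^2(\wh V)\longrightarrow0.\]
By construction, the first map sends the $\ell$-th generator to $w_\ell$. Hence $H^2(\wh V;\Z)\simeq A$.

The manifold $V$ is homotopy equivalent to a finite $2$-complex. On the $G$-cover of that complex, every cellular $2$-cochain is a cocycle, so $H^2(\wh V;T)=A\otimes T$. The $2$-cochains pulled back from the quotient by $F$ are the $F$-invariant ones. Since $F$ permutes the cells freely, these are exactly the cochains in the image of $\nu_F$.
\end{proof}

From now on, let $A$ be the direct sum of the modules $A(p,K,\cF)$ over all primes $p$ with $k(p)<n$ and all $n$-admissible pairs $(K,\cF)$. This is a finite sum. Let $V$ be given by Lemma \ref{lem:3mfd}, and let $X$ be the double of $V$. Then $X$ is a closed orientable $3$-manifold that retracts onto $V$.

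\subsection{The hyperbolic manifold (Step 3)}

\begin{thm}[Liu--Sun {\cite[Thm.\ 1.1]{LS}}]\label{thm:LS}
If $Z$ is a closed oriented hyperbolic $3$-manifold and $X$ is a closed connected oriented $3$-manifold, then some finite cover of $Z$ admits a map of degree one to $X$.
\end{thm}

Choose a subgroup $\Ga$ of finite index in the given arithmetic lattice such that $\Ga$ satisfies $(*)$ and consists of integral isometries of the defining form. Diagonalize the form over its field of definition, using an orthogonal basis $v_0,\dots,v_n$ with $v_0$ of negative norm. Let $\hy^j\subset\hy^n$ be the subspace determined by $v_0,\dots,v_j$, and let $\Ga^j\le\Ga$ be the subgroup that fixes $v_{j+1},\dots,v_n$. Then $\Ga^j$ is a lattice in $\Isom(\hy^j)$ that satisfies $(*)$.

By Theorem \ref{thm:LS}, there is a finite cover $Z_3$ of $\hy^3/\Ga^3$ with a degree-one map to $X$. Applying Lemma \ref{lem:retract} repeatedly gives
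\[Z_3\subset Z_4\subset\dots\subset Z_{n-1}=:W,\]
where $Z_j$ is a finite cover of $\hy^j/\Ga^j$ and each term is a totally geodesic hypersurface and a retract of the next. All the maps in the chain
\[Z_{n-1}\to\dots\to Z_3\to X\to V\]
are surjective on fundamental groups. So $\wh V$ pulls back to connected $G$-covers $\wh X$ and $\wh Z_j$.

If $n\ge6$, choose $R$ so that Proposition \ref{prop:metric} holds for each of the finitely many manifolds $\wh W/F$ with $F\le G$. If $n=5$, take $R=1$. Theorem \ref{thm:rigid} now gives $Z_n:=Y$ and $M:=\wh Z_n$ with $\Isom(M)=G$. The action of $G$ is free and preserves orientation. For each $F\le G$, the hypersurface $\wh W/F$ has a collar of width $R$ in $M/F$.

The next lemma carries the module $A$ from $V$ to $M$.

\begin{lem}\label{lem:transport}
Let $p$ be a prime with $k(p)<n$. There is a $G$-equivariant injection $\Phi:A\otimes T_p\to E^0(M)_p$ with the following property. For $x\in A\otimes T_p$ and $F\le G$, the class $\Phi(x)$ descends to $M/F$ if and only if $x\in\nu_F(A\otimes T_p)$. In that case, $\Phi(x)$ is the pullback of a class in $\delta E^{-1}(\wh W/F)$.
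\end{lem}

\begin{proof}
Set $k=k(p)$, so that $3\le k\le n-1$. For any cohomology theory $h^*$ and any $F\le G$, define $\Phi_F$ as the composition
\[h^j(\wh V/F)\longrightarrow h^j(\wh Z_{n-k+2}/F)\xrightarrow{\ \delta\ }\cdots\xrightarrow{\ \delta\ }h^{j+k-2}(M/F).\]
The first map is pullback along the chain of maps above, which is defined because $n-k+2\ge3$. It is followed by $k-2\ge1$ maps $\delta$, the last of which comes from $\wh W/F\subset M/F$. Let $q$ denote any of the quotient maps by $F$. Then $q^*\Phi_F=\Phi_1q^*$, the map $\Phi_1$ is $G$-equivariant, and $\Phi_F$ commutes with maps of cohomology theories.

In ordinary cohomology, $\Phi_F:H^2(\wh V/F;T_p)\to H^k(M/F;T_p)$ has a left inverse $\lambda_F$, which we construct one factor at a time. For a map $f$ of closed oriented manifolds, let $f_!$ be the map on cohomology that is Poincar\'e dual to $f_*$.
\begin{itemize}
\item Pullback along a retraction has restriction as a left inverse.
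\item Pullback along the degree-one map $f:\wh Z_3/F\to\wh X/F$ has $f_!$ as a left inverse.
\item For a hypersurface with inclusion $i$ and retraction $r$, we have $\delta=\pm i_!$ and $r_!i_!=(ri)_!=\id$. So $\pm r_!$ is a left inverse of $\delta$.
\end{itemize}
We orient all covers by pullback, so the signs do not depend on $F$. The maps $f_!$ and $r_!$ commute with $q^*$, because $q^*$ is Poincar\'e dual to the homology transfer, which is natural for pullbacks of coverings. Hence $q^*\lambda_F=\lambda_1q^*$.

Since $V$ has the homotopy type of a $2$-complex, (\ref{eq:e}) identifies $E^{2-k}(\wh V/F)_p$ with $H^2(\wh V/F;T_p)$. With this identification, $\Phi_F$ for the theory $E^*$ is a map
\[\Phi_F:H^2(\wh V/F;T_p)\to E^0(M/F)_p,\]
and $\lambda_Fe$ is a left inverse of it. Set $\Phi=\Phi_1$. It is equivariant and injective.

Suppose $\Phi(x)=q^*\zeta$. Replacing $\zeta$ by its $p$-primary part, we get $x=\lambda_1e\,q^*\zeta=q^*(\lambda_Fe\,\zeta)$. Conversely, if $x=q^*y$, then $\Phi(x)=q^*\Phi_F(y)$, and $\Phi_F(y)\in\delta E^{-1}(\wh W/F)$. Finally, the image of $q^*$ in $A\otimes T_p$ is $\nu_F(A\otimes T_p)$ by Lemma \ref{lem:3mfd}.
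\end{proof}

\subsection{The smoothings (Step 4)}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $M$ be the manifold of Step 3, and fix an $n$-admissible pair $(K,\cF)$. For each prime $p$ with $k(p)\le n$, we choose a $K$-invariant class $\xi_p\in E^0(M)_p$ with two properties:
\begin{enumerate}
\item[(i)] for each $F\in\cF$, the class $\xi_p$ is the pullback of a class in $\delta E^{-1}(\wh W/F)$;
\item[(ii)] if $P\le K$ is a $p$-subgroup that is not in $\cF$, then $\xi_p$ does not descend to $M/P$.
\end{enumerate}

Suppose first that $k(p)<n$. The module $A(p,K,\cF)\otimes T_p=A(p,K,\cF)\otimes(T_p/pT_p)$ is a nonempty direct sum of copies of $A(p,K,\cF)$. So we may view $A(p,K,\cF)$ as a direct summand of the $G$-module $A\otimes T_p$. Let $\xi_p=\Phi(a)$, with $a$ as in Lemma \ref{lem:module}. By Lemmas \ref{lem:module} and \ref{lem:transport}, $\xi_p$ is nonzero, its stabilizer is exactly $K$, and it satisfies (i) and (ii).

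Suppose next that $k(p)=n$. If $\cF$ contains every $p$-subgroup of $K$, take $\xi_p=0$. Otherwise let $j$ be as in condition (3). By (\ref{eq:e}), $E^0(M)_p=H^n(M;T_p)=T_p$, with trivial $G$-action. Choose $\xi_p\in p^jT_p\setminus p^{j+1}T_p$, which is possible because $p^jT_p\ne0$. The class $\xi_p$ descends to $M/F$ if and only if it lies in $|F|\,T_p$, that is, if and only if the Sylow $p$-subgroups of $F$ have order at most $p^j$. By (1) and (3), this gives (ii), and it shows that $\xi_p$ descends to $M/F$ for each $F\in\cF$. Moreover, (\ref{eq:e}) identifies $\delta:E^{-1}(\wh W/F)_p\to E^0(M/F)_p$ with the isomorphism $H^{n-1}(\wh W/F;T_p)\to H^n(M/F;T_p)$. This gives (i).

Let $N$ be a smoothing with class $\xi=\sum_p\xi_p$. Since $k(2)=3<n$, the class $\xi_2$ is nonzero and has stabilizer $K$. The other $\xi_p$ are $K$-invariant. By Lemma \ref{lem:dictionary}, $N$ is exotic and $\im\Psi_N=K$.

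Let $F\in\cF$. By (i), $\xi$ is the pullback of a class in $\delta E^{-1}(\wh W/F)\subset E^0(M/F)$, so $F\in\cR(N)$. If $n\ge6$, then by Proposition \ref{prop:metric} and the choice of $R$, this class is represented by a smoothing $\overline N$ of $M/F$ with an $\ep$-pinched metric. Pull that metric back along the covering $N\to\overline N$ of Lemma \ref{lem:dictionary}(c). The result is an $\ep$-pinched metric on $N$, and the deck group realizes $F$ by isometries of it.

Finally, let $F\notin\cF$. If $F\not\le K$, then $F$ is not realized. If $F\le K$, then by (2) some Sylow $p$-subgroup $P$ of $F$ is not in $\cF$, and $k(p)\le n$ by (3). By (ii), $\xi_p$ does not descend to $M/P$, so neither does $\xi$. Thus $P$ is not realized, and neither is $F$. This shows that $\cR(N)=\cF$.
\end{proof}

\end{document}
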